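\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\nd}{\bar d}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem*{defn*}{Definition}

\title{The maximal anti-Ramsey problem of Burr, Erd\H{o}s, Graham, and S\'os\\ in every chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,e,H)$ be the least number of colors with which some graph with $n$ vertices and at least $e$ edges can be edge-colored so that all copies of $H$ are rainbow. A recently proved conjecture of Burr, Erd\H{o}s, Graham, and S\'os says that for long odd cycles, one edge above the Tur\'an number, this is $n^2/8+o(n^2)$. We extend this to every chromatic number. Let $H$ be the $(k+1)$-chromatic graph obtained by joining the ends of the $(k-1)$-th power of a long path whose length is divisible by $k$. We show that
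$$f(n,\ex(n,H)+1,H)=\frac{k^2-3k+3}{2k^2}\,n^2+o(n^2),$$
and we determine $f(n,e,H)$ asymptotically for all larger $e$. The main step is a sharp connected version of Tur\'an's theorem, which we prove by a mountain pass argument for the Motzkin--Straus quadratic form.
\end{abstract}

\section{Introduction}
\noindent An edge-colored graph is \emph{rainbow} if no two of its edges share a color. Anti-Ramsey theory, which goes back to Erd\H{o}s, Simonovits, and S\'os \cite{ESS}, asks how many colors force one rainbow copy of a graph $H$. Burr, Erd\H{o}s, Graham, and S\'os \cite{BEGS} asked instead how few colors can make all copies rainbow.

\begin{defn*}
The \emph{maximal anti-Ramsey function} $f(n,e,H)$ is the least number of colors in an edge-colored graph with $n$ vertices and at least $e$ edges in which every copy of $H$ is rainbow.
\end{defn*}

One color is enough while $e$ is at most the Tur\'an number $\ex(n,H)$. It was conjectured in \cite{BEGS} that for odd $\ell\ge7$ the next edge causes a jump to $f(n,\lfloor n^2/4\rfloor+1,C_\ell)=n^2/8+o(n^2)$. Buci\'c, Chen, and Ma \cite{BCM} proved this for odd $\ell\ge9$, by showing that
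\begin{equation}\label{eq:BCM}
f(n,e,C_\ell)=\frac e2+\frac n2\sqrt{e-\frac{n^2}4}+o(n^2)\qquad\text{for } \frac{n^2}4<e\le\binom n2 .
\end{equation}
The case of $C_7$ was settled by Shahab \cite{Sh} and by Plasma AI \cite{Pl}. Davis \cite{Da} found the asymptotics for $C_7$ at all densities, and Shen and Zhang \cite{SZ} obtained exact values for all odd $\ell\ge7$.

These results concern graphs of chromatic number three. We solve the corresponding problem in every larger chromatic number, for the following analogues of odd cycles.

\begin{defn*}
For $\ell\equiv1\pmod k$, the \emph{closed path power} $H_{k,\ell}$ has vertices $1,\dots,\ell$, and $i<j$ are adjacent if $j-i<k$ or $(i,j)=(1,\ell)$.
\end{defn*}

Thus $H_{2,\ell}$ is the odd cycle $C_\ell$. In general $H_{k,\ell}$ has chromatic number $k+1$, and it becomes $k$-colorable when the edge $1\ell$ is removed. By a theorem of Simonovits \cite{Si}, its Tur\'an number for large $n$ is $t_k(n)$, the number of edges of the $k$-partite Tur\'an graph.

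\begin{theorem}\label{thm:threshold}
For every $k\ge3$ and every sufficiently large $\ell\equiv1\pmod k$,
$$f(n,t_k(n)+1,H_{k,\ell})=\frac{k^2-3k+3}{2k^2}\,n^2+o(n^2).$$
\end{theorem}

This is a special case of a formula for the whole range of $e$. Put $p:=k-2$. The \emph{template} with parts $A,X,Y_1,\dots,Y_p$ is the graph in which all pairs are adjacent, except those between $A$ and $X$ and those inside some $Y_i$. For $\theta\ge1$ let
\begin{equation}\label{eq:param}
x=\frac1{1+\theta+p\theta^2},\quad y=\theta x,\quad a=1-x-py,\quad \mu=ax+\frac{py^2}2,\quad \sigma=pxy+\frac{x^2}2 .
\end{equation}
The template with parts of sizes $an,xn,yn,\dots,yn$ has about $\mu n^2$ non-edges, and about $\sigma n^2$ of its edges meet $X$. As $\theta$ grows, $\mu$ decreases from $\frac1{2k}$ to $0$ and $\sigma$ decreases from $\frac{2k-3}{2k^2}$ to $0$. Define $S=S_k$ by $S(\mu(\theta))=\sigma(\theta)$, with $S(0)=0$ and $S(m)=\sigma(1)$ for $m>\frac1{2k}$.

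\begin{theorem}\label{thm:main}
Let $k\ge3$ and let $\ell\equiv1\pmod k$ be sufficiently large in terms of $k$. For $t_k(n)<e\le\binom n2$,
$$f(n,e,H_{k,\ell})=e-S\Big(\frac12-\frac e{n^2}\Big)n^2+o(n^2).$$
\end{theorem}

For $k=2$ this formula is \eqref{eq:BCM}. Its proof rests on a statement without colors. Call two $k$-cliques of a graph \emph{adjacent} if they share $k-1$ vertices. This defines a \emph{distance} between $k$-cliques and divides them into \emph{tight components}. Tur\'an's theorem finds a $K_{k+1}$ in any graph of density above $1-1/k$. We determine how many edges must be tightly connected to one such clique.

\begin{theorem}\label{thm:turan}
For every $k\ge3$ there is $D$ with the following property. Every graph with $n$ vertices and $e>(1-\frac1k)\frac{n^2}2$ edges has a $k$-clique $Q$, contained in a $(k+1)$-clique, such that at least $e-S(\frac12-\frac e{n^2})n^2$ edges lie in $k$-cliques at distance at most $D$ from $Q$.
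\end{theorem}

The template shows that this is asymptotically sharp at every density. For example, in a graph with more than $n^2/3$ edges, one tight component of triangles covers more than half of the edges. Tight components have been studied under minimum degree conditions by Allen, B\"ottcher, and Hladk\'y \cite{ABH} and by Hng \cite{Hng}, where graphs like the template also appear as extremal examples.

\medskip
\noindent\textbf{Notation.} We fix $k\ge3$, and implicit constants may depend on $k$. A \emph{weighting} of a graph $G=(V,E)$ is a vector $w\in\mathbb R_{\ge0}^V$ with $|w|:=\sum_vw_v=1$. For $U\subset V$ and $N\subset E$ we write
$$w(U)=\sum_{v\in U}w_v,\quad w(N)=\sum_{uv\in N}w_uw_v,\quad d_N(v)=\sum_{u:\,uv\in N}w_u,\quad \nd(v)=\sum_{u:\,uv\notin E}w_u .$$
The last sum includes $u=v$. We put $m(w)=\frac12\sum_vw_v\nd(v)=\frac12-w(E)$, and let $\Omega$ be the set of weightings with $m(w)<\frac1{2k}$. For a $k$-clique $Q$, let $N_D(Q)$ be the set of edges lying in no $k$-clique at distance at most $D$ from $Q$. Similarly, $N_\infty(Q)$ is the set of edges \emph{missed} by the tight component of $Q$.

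\medskip
\noindent\textbf{Organization.} Section~\ref{sec:sketch} sketches the proof and Section~\ref{sec:prelim} contains preliminary lemmas. Section~\ref{sec:comp} finds a large tight component, and Section~\ref{sec:short} bounds distances and proves Theorem~\ref{thm:turan}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:rainbow}.

\section{Proof sketch}\label{sec:sketch}
\noindent No copy of $H_{k,\ell}$ in the template meets both $A$ and $X$. The edges at $X$ can therefore reuse colors of edges at $A$, which gives the upper bound. For the lower bound we look, as in \cite{BCM}, for many edges any two of which lie in a common copy of $H_{k,\ell}$. The regularity lemma reduces this to Theorem~\ref{thm:turan}.

We prove that theorem by moving weight between vertices, following Zykov \cite{Zy} and Motzkin and Straus \cite{MS}. We control two quadratic forms at once, an idea of F\"uredi and Maleki \cite{FM}. The difficulty is that we need one large component, and a component chosen at the start may become tiny as the weights move. We get around this topologically. Each connected component of the set $\Omega$ singles out one tight component of $G$ (Lemma~\ref{lem:pass}). We can thus optimize over a connected component of $\Omega$ with the tight component held fixed. At an optimum, second order conditions force the graph to be a union of two cliques, and a count finishes the proof.

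This argument says nothing about distances. Near the Tur\'an density we bound them by a minimum degree reduction like that of \cite{BCM}, and near density one we count directly. In between, we apply the result for components to a random sample of bounded size. Either this already gives enough edges, or the graph is close to the template, where an exact local argument applies.

\section{Preliminary connectivity lemmas}\label{sec:prelim}
\noindent We first record some properties of the functions in \eqref{eq:param}. Direct calculation gives $a\ge x$ and
\begin{equation}\label{eq:ids}
2\sigma=(1+2p\theta)x^2=-x',\qquad 2\mu=x+2(\theta-1)\sigma,\qquad \theta a=x+\theta-1 .
\end{equation}
Hence $\mu'=(\theta-1)\sigma'$, and $\sigma'=x^3(p-1-3p\theta-3p^2\theta^2)<0$. Define $M$ by $M(\sigma(\theta))=\mu(\theta)$, with $M(0)=0$ and $M(s)=\frac1{2k}$ for $s>\sigma(1)$. Then $M$ is concave, it is differentiable on $(0,\infty)$, and $M'(\sigma(\theta))=\theta-1$. For $0\le\xi\le1/k$ and $b\ge0$ we have
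\begin{equation}\label{eq:T}
\xi(1-\xi-b)+\frac{b^2}{2p}\ \ge\ M\Big(\xi b+\frac{\xi^2}2\Big).
\end{equation}
Indeed, for $\xi>0$ choose $\theta$ with $x(\theta)=\xi$. By concavity and \eqref{eq:ids}, the right side is at most $\xi/2+(\theta-1)(\xi b+\xi^2/2)$. The left side exceeds this by $(b-p\theta\xi)^2/2p$.

Given $N\subset E$, put $\Phi(w):=m(w)-M(w(N))$. For $w\in\Omega$, we have $w(N)\le S(m(w))$ if and only if $\Phi(w)\ge0$. We extend functions of weightings to nonnegative vectors by making them homogeneous of degree two. At a weighting with $w(N)=\sigma(\theta)$, \eqref{eq:ids} then gives
\begin{equation}\label{eq:partial}
\frac{\partial\Phi}{\partial w_v}=\nd(v)-(\theta-1)d_N(v)-x .
\end{equation}

We will often use the following fact. If a clique with at least $k$ vertices contains $k-1$ vertices of a member of a tight component, then all its $k$-subsets belong to that component.

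\begin{lemma}\label{lem:high}
Let $U$ contain the support of a weighting $w$, and suppose that $\nd(v)<1/k$ for all $v\in U$. Then every clique in $U$ with at most $k$ vertices extends to a $(k+1)$-clique in $U$, and any two $k$-cliques in $U$ are at distance at most $k(k+1)$.
\end{lemma}

\begin{proof}
Any $k$ vertices of $U$ have a common neighbor in $U$, which gives the first part. Let $P\ne P'$ be $k$-cliques in $U$ and let $v\in P'\setminus P$. Replace the vertices of $P\setminus P'$ in turn, each by a common neighbor of $v$ and the other $k-1$ current vertices. Then replace one of the new vertices by $v$. In at most $k+1$ steps we have enlarged the intersection with $P'$, and we repeat.
\end{proof}

For a clique $K$, let $w_K$ be the uniform weighting on $K$. It lies in $\Omega$ exactly when $|K|>k$, and then the $k$-subsets of $K$ lie in one tight component, the \emph{type} of $K$. Moving weight between two non-adjacent vertices changes $m$ linearly, and $m$ is convex on the weightings of a clique. So every weighting $w$ can be joined, along a path on which $m$ does not increase, to some $w_K$ with $K$ inside the support of $w$. We say that $w$ \emph{descends} to $K$.

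\begin{lemma}\label{lem:pass}
If $w_K$ and $w_{K'}$ lie in the same connected component of $\Omega$, then $K$ and $K'$ have the same type.
\end{lemma}

\begin{proof}
Suppose not. Let $c$ be the infimum of those $c'<\frac1{2k}$ for which a connected component of $\Omega_{c'}:=\{w:m(w)\le c'\}$ contains the uniform weightings of two cliques of different types. There are finitely many cliques, and a decreasing intersection of compact connected sets is connected, so the infimum is attained. We reach a contradiction by constructing a locally constant function $\kappa$ on $\Omega_c$ which sends each $w_K$ to the type of $K$.

If $m(w)<c$, let $\kappa(w)$ be the type of a clique to which $w$ descends. By the choice of $c$, this is well defined and locally constant on $\{m<c\}$. Call $w\in\Omega_c$ \emph{regular} if $\nd$ is constant on its support. This constant is $2m(w)<1/k$, so by Lemma~\ref{lem:high} the $k$-cliques in the support lie in one tight component. We take it as $\kappa(w)$. This agrees with the first definition, and each $w_K$ is regular.

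For any $w$, put $z_v=w_v(2m(w)-\nd(v))$ and $s=\sum_vw_v(2m(w)-\nd(v))^2$. Then $F(w):=w+z$ is a weighting which depends continuously on $w$. Since $(\sum|z_v|)^2\le s$, we have $m(w+hz)\le m(w)-hs/2$ for $0\le h\le1$. If $w\in\Omega_c$ is not regular, then $s>0$ and we put $\kappa(w):=\kappa(F(w))$. This also agrees with the first definition, and it makes $\kappa$ locally constant at every such $w$.

Now let $w$ be regular, let $U$ be the set of vertices with $\nd(v)<1/k$ under $w$, and let $w'\in\Omega_c$ be close to $w$. Suppose first that $m(w')<c$. Move the weight that $w'$ puts outside $U$ to a vertex in the support of $w$. We stay close to $w$, so $m$ does not increase. Thus $w'$ can be joined within $\{m<c\}$ to a clique in $U$, and $\kappa(w')=\kappa(w)$ by Lemma~\ref{lem:high}. If $w'$ is not regular, we apply this to $F(w')$, which is close to $F(w)=w$. If $w'$ is regular, then $\kappa(w')=\kappa(w)$ because its support contains that of $w$.
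\end{proof}

For $w\in\Omega$, the \emph{main component} of $w$ is the type of any clique to which $w$ descends. By Lemma~\ref{lem:pass}, it depends only on the connected component of $\Omega$ containing $w$. Note that if we delete the vertices of weight zero, the new main component is contained in the old one. So the weight of the edges it misses does not decrease.

\section{Large tight components}\label{sec:comp}
\noindent In this section we prove the following.

\begin{theorem}\label{thm:comp}
For every $w\in\Omega$, the set $N$ of edges missed by the main component satisfies $w(N)\le S(m(w))$.
\end{theorem}

The work lies in describing the optimal weightings.

\begin{lemma}\label{lem:opt}
Let $w\in\Omega$ have full support, and let $N$ be the set of edges missed by its main component. Suppose that
\begin{enumerate}[(a)]
\item $w$ is a local minimum of $w'\mapsto m(w')-h(w'(N))$ among weightings, where $h$ has derivative $\theta-1>0$ at $w(N)$;
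\item there is no segment of weightings through $w$ on which both $m(w')$ and $w'(N)$ are constant;
\item $\delta:=2m(w)-2(\theta-1)w(N)$ satisfies $((p-1)\theta+2)\delta<1$.
\end{enumerate}
Then $\delta>0$, and one of the following holds.
\begin{enumerate}[(i)]
\item $2w(N)\le(2(p-1)\theta+3)\delta^2$.
\item There are disjoint sets $L,Y$ and a set $X\subset L$ with $w(L)\le\delta$, $|Y|=p$, and $w_v\le\theta\delta$ for $v\in Y$, such that no edge joins $X$ to $V\setminus(L\cup Y)$ and $w(N)\le w(X)w(Y)+w(L)^2/2$.
\end{enumerate}
In both cases $2w(N)\le(1+2p\theta)\delta^2$.
\end{lemma}

\begin{proof}
We call the members of the main component \emph{main cliques}. By (a), $\nd(v)-(\theta-1)d_N(v)$ is the same for all $v$. Averaging gives
\begin{equation}\label{eq:first}
\nd(v)=\delta+(\theta-1)d_N(v)\qquad\text{for all } v .
\end{equation}
Write $E(\cdot,\cdot)$ and $N(\cdot,\cdot)$ for the bilinear forms of the adjacency matrices of $E$ and $N$. If $u\ne v$ are non-adjacent, both quadratic forms vanish on $1_u-1_v$, so $d_N(u)\ne d_N(v)$ by (b) and \eqref{eq:first}. We call such a pair $(u,v)$ a \emph{step} if $d_N(u)<d_N(v)$.

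Take distinct steps $(u,v)$ and $(u',v')$, and put $z=1_u-1_v$ and $z'=1_{u'}-1_{v'}$. For some $\lambda>0$, the direction $z-\lambda z'$ changes neither $w(N)$ nor $m$ to first order. The second order terms, together with (a) and (b), give
\begin{equation}\label{eq:second}
E(z,z')+(\theta-1)N(z,z')\ge0,\qquad\text{and $E(z,z')$, $N(z,z')$ are not both zero.}
\end{equation}
If $v=u'$, both numbers are at most zero, which is impossible. So if $L$ is the set of second entries of steps, then $L$ and $K:=V\setminus L$ are cliques.

For each $v\in L$ choose a step $(u,v)$, and move the weight of $v$ to $u$, simultaneously for all $v$. The first derivative of $m$ at the start is at most zero by \eqref{eq:first}. So is the second derivative, since $E(z,z')\ge0$ for any two steps. Hence $w$ descends to $K$. So $|K|>k$, and all $k$-subsets of $K$ are main cliques. If $L=\emptyset$, then $N=\emptyset$ and (i) holds, so assume $L\ne\emptyset$. For $v\in L$ let $K_v\subsetneq K$ be its set of neighbors in $K$.

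\begin{claim}\label{cl:cross}
Let $v,v'\in L$, $u\in K_{v'}\setminus K_v$ and $u'\in K_v\setminus K_{v'}$. Then $uv',u'v\notin N$ and $|K_v\cap K_{v'}|\le p-1$.
\end{claim}
\begin{proof}
The steps $(u,v)$ and $(u',v')$ have $E(z,z')=0$, so $N(z,z')>0$ by \eqref{eq:second}. As $uu'\notin N$, this means that $vv'\in N$ and $uv',u'v\notin N$. If $T\subset K_v\cap K_{v'}$ had size $p$, then $T\cup\{u',v\}$ and hence $T\cup\{v,v'\}$ would be main cliques, contradicting $vv'\in N$.
\end{proof}

Let $X\subset L$ be the set of vertices that lie in no main clique.

\begin{claim}\label{cl:X}
If $u\in K$, $v\in L$ and $uv\in N$, then $v\in X$.
\end{claim}
\begin{proof}
Let $B$ consist of $v$ and the non-neighbors of $u$ in $L$. By Claim~\ref{cl:cross}, $K_{v'}\subset K_v$ for all $v'\in B$. If $v\notin X$, some sequence of adjacent main cliques leads from inside $K$ to a clique containing $v$. Its first member that meets $B$ has the form $T\cup\{v'\}$ with $v'\in B$ and $T\cap B=\emptyset$. Every vertex of $T$ is adjacent to $v$, and is adjacent or equal to $u$. So $T\cup\{u,v\}$ is a clique, and $uv\notin N$.
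\end{proof}

By Claim~\ref{cl:cross}, for $v\in X$ the set $K_v$ is comparable under inclusion with every $K_{v'}$. Let $Y$ be the largest $K_v$ with $v\in X$, or $Y=\emptyset$ if $X=\emptyset$. Then $|Y|\le p$, since a vertex with $p+1$ neighbors in $K$ lies in a main clique. Also,
\begin{equation}\label{eq:Y}
Y\subset K_{v'}\qquad\text{for all } v'\in L\setminus X .
\end{equation}
Otherwise $K_{v'}\subset K_v$ for some $v\in X$, and $v$ could replace $v'$ in a main clique.

By Claim~\ref{cl:X}, each $u\in K\setminus Y$ has $d_N(u)=0$, so $\nd(u)=\delta$. In particular $\delta>0$, and $w(X)\le\delta$ since $u$ has no neighbor in $X$. Each $u\in Y$ has $d_N(u)\le w(X)$, so $w_u\le\nd(u)\le\theta\delta$. Writing $N[L]$ for the edges of $N$ inside $L$, we get
\begin{equation}\label{eq:N}
w(N)\le w(X)w(Y)+w(N[L])\le|Y|\theta\delta^2+w(N[L]).
\end{equation}
If $w(L)\le\delta$, then (ii) holds when $|Y|=p$, and (i) holds otherwise. So assume $w(L)>\delta$.

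Choose $v_1\in L$ with $|K_{v_1}|$ largest. Then $Y\subset K_{v_1}$. Fix $u_1\in K\setminus K_{v_1}$, and split $L$ into the set $L_1$ of non-neighbors and the set $L_2$ of neighbors of $u_1$. We have $w(L_1)\le\delta$, so $L_2\neq\emptyset$. Choose $v_2\in L_2$ with $|K_{v_2}|$ largest. The sets $K_{v_1}$ and $K_{v_2}$ are incomparable. So $v_1,v_2\notin X$, and $K_{v_1}\cap K_{v_2}$ contains $Y$ and has at most $p-1$ elements. Put $n_i=|K\setminus K_{v_i}|$, so that $1\le n_1\le n_2$. Double counting gives
$$1+(n_1-1)w(L_1)+(n_2-1)w(L_2)\le\sum_{u\in K}\nd(u)\le(p-1)\theta\delta+(n_1+n_2)\delta .$$
If $w(L)>2\delta$, then $w(L_2)-\delta>\delta-w(L_1)\ge0$. The left side is then at least $1+(n_1+n_2-2)\delta$, contradicting (c). So $w(L)\le2\delta$, and if $|Y|\le p-2$ then (i) follows from \eqref{eq:N}.

It remains to treat $|Y|=p-1$. Take $u_2\in K_{v_1}\setminus K_{v_2}$, and let $L'$ be its set of neighbors in $L$. Then $L'\cap X=\emptyset$, so $Y\cup\{u_2\}\cup L'$ is a clique by \eqref{eq:Y}. As $L\ne X$, some main clique has exactly one vertex in $L$, and so $|K_{v_1}|\ge k-1$. Hence the $(k-1)$-set $Y\cup\{u_2,v_1\}$ lies in a main clique, and $L'$ contains no edge of $N$. Since $w(L\setminus L')\le\nd(u_2)=\delta$, we obtain
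$$2w(N[L])\le w(L)^2-(w(L)-\delta)^2\le3\delta^2 ,$$
and (i) follows from \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Take a counterexample with the fewest vertices. Let $\Omega_0$ be the connected component of $\Omega$ containing it. The set $N$ is the same throughout $\Omega_0$. Let $w$ minimize $\Phi$ on the closure of $\Omega_0$. Since $\Phi(w)<0$ and $M\le\frac1{2k}$, we have $w\in\Omega_0$. By minimality, every point of $\Omega_0$ with $\Phi<0$ has full support. This also gives (b) of Lemma~\ref{lem:opt}, since a segment as in (b) could be extended until some weight vanishes.

If $w(N)\ge\sigma(1)$, then $M'(w(N))=0$. So $\nd(v)=2m(w)<1/k$ for all $v$, and $N=\emptyset$ by Lemma~\ref{lem:high}, which is absurd. As $\Phi(w)<0$ forces $w(N)>0$, we have $w(N)=\sigma(\theta)$ for some $\theta>1$. Thus (a) holds with $h=M$. By \eqref{eq:ids} we have $\delta<2\mu-2(\theta-1)\sigma=x$, which gives (c). Now the lemma yields $2w(N)<(1+2p\theta)x^2=2\sigma$, a contradiction.
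\end{proof}

\section{Tight connectivity at bounded distance}\label{sec:short}
\noindent Theorem~\ref{thm:turan} is the case of uniform weights in the next result.

\begin{theorem}\label{thm:short}
There is $D=D(k)$ such that for every graph and every $w\in\Omega$, some $k$-clique $Q$ contained in a $(k+1)$-clique satisfies $w(N_D(Q))\le S(m(w))$.
\end{theorem}

We first study weightings close to the template. Fix $1<\theta_1<\theta_2$ and let $\theta\in[\theta_1,\theta_2]$, with $a,x,y,\mu,\sigma$ as in \eqref{eq:param}. All estimates will be uniform in $\theta$. Given a partition $V=A\cup X\cup Y_1\cup\dots\cup Y_p$, call an ordered pair $(u,v)$, possibly with $u=v$, \emph{forbidden} if it lies between $A$ and $X$ or inside some $Y_i$. Call it \emph{wrong} if it is a forbidden edge, or is neither forbidden nor an edge. The \emph{error} of the partition is
$$|w(A)-a|+|w(X)-x|+\sum_i|w(Y_i)-y|+\sum_{(u,v)\text{ wrong}}w_uw_v .$$
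Let $\rho_\theta(w)$ be the least error of a partition. It is continuous in $w$.

For a partition with error at most $\rho$, call $v$ \emph{typical} if the vertices forming wrong pairs with $v$ have weight at most $\sqrt\rho$. The other vertices have total weight at most $\sqrt\rho$. An \emph{$A$-clique} is a $k$-clique of typical vertices that avoids $X$ and has at most one vertex in each $Y_i$. An \emph{$X$-clique} is defined in the same way, avoiding $A$.

\begin{lemma}\label{lem:local}
Let $\rho$ be sufficiently small, and fix a partition with error at most $\rho$. Let $N=N_D(Q)$, where $Q$ is an $A$-clique and $4k+5\le D\le\infty$, and suppose that $w(N)\ge\sigma/2$. Let $U$ be a set of vertices, each of which is typical or satisfies
\begin{equation}\label{eq:good}
\nd(v)\le x+(\theta-1)d_N(v)+\rho .
\end{equation}
Then $U$ has a partition $A',X',Y_1',\dots,Y_p'$, agreeing with the given one on typical vertices, such that $G[U]$ has no forbidden edge and every edge of $N$ inside $U$ meets $X'$.
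\end{lemma}

\begin{proof}
Here $o(1)$ refers to $\rho\to0$, and all auxiliary vertices are typical and chosen greedily. Any two $A$-cliques are completely joined to a common $k$-clique in $A$, so they are at distance at most $2k$. The same holds for $X$-cliques. These two kinds of cliques cover all edges except for weight $o(1)$. As $w(N)\ge\sigma/2$, we deduce that
\begin{equation}\label{eq:apart}
\text{no $A$-clique is at distance at most $5$ from an $X$-clique.}
\end{equation}
Say that $v$ \emph{sees} a part if its neighbors there have weight at least $\rho^{1/4}$. Suppose $v$ sees every part. Choose a clique $T$ of its neighbors with one vertex in each $Y_i$. We can then find $a_1,a_2\in A$ and $x_1,x_2\in X$ such that $T$ forms a clique with each of the pairs $a_1a_2$, $a_2v$, $vx_1$, $x_1x_2$. This contradicts \eqref{eq:apart}.

If $v$ sees $A$, then each edge from $v$ to a typical vertex outside $X$ lies in a $k$-clique equal or adjacent to an $A$-clique. So $d_N(v)$ exceeds the weight of the neighbors of $v$ in $X$ by at most $o(1)$. We now place each non-typical $v\in U$, using \eqref{eq:good}.
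\begin{itemize}
\item If $v$ does not see $A$, put it in $X'$. As $d_N(v)\le1-\nd(v)$, \eqref{eq:ids} gives $\nd(v)\le a+o(1)$.
\item If $v$ sees $A$ but not $X$, put it in $A'$. Here $\nd(v)\le x+o(1)$.
\item Otherwise $v$ sees $A$ but not some $Y_i$. Put it in $Y_i'$. Here $\nd(v)\le\theta x+o(1)=y+o(1)$.
\end{itemize}
In each case the unseen part accounts for all but $o(1)$ of $\nd(v)$. So every vertex of $U$ is almost completely joined to the parts to which the template joins its class.

An edge $uv$ with $u\in A'$ and $v\in X'$ now contradicts \eqref{eq:apart} as above, using the pairs $a_1a_2$, $a_2u$, $uv$, $vx_1$, $x_1x_2$. For an edge $uv$ inside $Y_i'$ we use the pairs $a_1a_2$, $a_2v$, $vx_1$, $x_1x_2$, with $u$ as the $i$-th vertex of $T$. One more step at each end replaces $u$ by a typical vertex, and we again contradict \eqref{eq:apart}. Finally, an edge inside $U\setminus X'$ extends by vertices of $A$ to a $k$-clique at distance at most $2$ from an $A$-clique, so it is not in $N$.
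\end{proof}

Next we prove a stability version of Theorem~\ref{thm:comp}. For $w\in\Omega$, let $N$ be the set of edges missed by the main component, and put $J(w):=\Phi(w)+(w(N)-\sigma)^2$. Since $\Phi(w)\ge0$ by Theorem~\ref{thm:comp}, the condition $J(w)\le\eps$ implies $w(N)=\sigma+O(\sqrt\eps)$ and $m(w)=\mu+O(\sqrt\eps)$.

\begin{lemma}\label{lem:stab}
For every $\rho>0$ there is $\eps>0$ such that $J(w)\le\eps$ implies $\rho_\theta(w)<\rho$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is small. In this proof $o(1)$ refers to $\eps\to0$ with $\rho$ fixed.

\begin{claim}\label{cl:gap}
If $J(w)\le\eps$ and $\rho_\theta(w)\le\rho$, then $\rho_\theta(w)=o(1)$.
\end{claim}
\begin{proof}
Fix a partition with error at most $\rho$, and let $w'$ be the restriction of $w$ to the typical vertices of $A$. The polynomial $|w+\lambda w'|^2/2k-m(w+\lambda w')$ in $\lambda$ has a positive constant term. Its other coefficients are within $O(\sqrt\rho)$ of $a(1/k-x)$ and $a^2/2k$, so they are positive too. Hence $w$ is joined to $w'/|w'|$ in $\Omega$, and $N=N_\infty(Q)$ for an $A$-clique $Q$.

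Let $B$ be the set of vertices with $\partial\Phi/\partial w_v>\eps^{1/4}$. Multiplying their weights by $1-\sqrt\eps$ and normalizing keeps us in the same component of $\Omega$. So Theorem~\ref{thm:comp} gives $0\le\eps-\eps^{3/4}w(B)+O(\eps)$, and $w(B)=o(1)$. By \eqref{eq:partial}, each $v\in U:=V\setminus B$ satisfies \eqref{eq:good} with $o(1)$ in place of $\rho$. Apply Lemma~\ref{lem:local} to $U$. A vertex of $A'$ shows that $w(X')\le x+o(1)$, and then a vertex of $Y_i'$ shows that $w(Y_i')\le y+o(1)$. Since
$$\sigma-o(1)\le w(N)\le w(X')\sum_iw(Y_i')+\frac{w(X')^2}2+o(1),$$
these are equalities up to $o(1)$. The forbidden pairs in $U$ therefore contribute $\mu-o(1)$ to $m(w)=\mu+o(1)$. So the new partition, extended arbitrarily to $B$, has error $o(1)$.
\end{proof}

Suppose the lemma fails, and take a counterexample with the fewest vertices. Let $\Omega_0$ be its component of $\Omega$, and let $w$ minimize $J$ on the compact set
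$$W:=\{w\in\Omega_0: J(w)\le\eps,\ \rho_\theta(w)\ge\rho\}.$$
By Claim~\ref{cl:gap}, $\rho_\theta>\rho$ throughout $W$. So $w$ is a local minimum of $J$.

Every point of $W$ has full support. Indeed, deleting the vertices of weight zero preserves $m$ and $\rho_\theta$. It may raise $w(N)$, but only by $o(1)$, by Theorem~\ref{thm:comp}. As $h(s):=M(s)-(s-\sigma)^2$ is increasing near $\sigma$, the value of $J$ does not increase, and we would get a smaller counterexample. As before, this gives (b) of Lemma~\ref{lem:opt}, since by Claim~\ref{cl:gap} the extended segment would stay in $W$.

So Lemma~\ref{lem:opt} applies with this $h$, with $\theta+o(1)$ in place of $\theta$ and with $\delta=x+o(1)$. As $\theta\ge\theta_1>1$, outcome (i) contradicts $w(N)=\sigma+o(1)$. In outcome (ii), the sets $X$ and $L$ must have weight $x+o(1)$, and each vertex of $Y$ must have weight $y+o(1)$. Take the vertices of $Y$ as the parts $Y_i$, and put $A=V\setminus(X\cup Y)$. Comparing with $m(w)$ as in the claim, we see that this partition has error $o(1)$, a contradiction.
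\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We need edges of weight at least $g(w):=\frac12-m(w)-S(m(w))$ to lie in cliques near $Q$. Let $w'$ maximize $g$ among the vectors $0\le w'\le w$ with $m(w')\le|w'|^2/2k$. The last inequality is strict for $w'$, since equality would give $g(w')<g(w)$. It suffices to treat $w'/|w'|$ on its support, and we rename this weighting $w$. Write $m(w)=\mu(\theta)$, where $\theta>1$. We have $S'(\mu)=1/(\theta-1)$, so
$$0\le\frac{\partial g}{\partial w_v}=1-2\mu-2\sigma-\frac{\theta}{\theta-1}\big(\nd(v)-2\mu\big).$$
By \eqref{eq:ids}, this says that $\nd(v)\le a$ for all $v$. As $a(1)=1/k$, we can fix $\theta_1>1$ such that $(k-1)a\le1-\frac1{2k}$ for $\theta\le\theta_1$. Let $\theta_2$ be a large constant.

\medskip\noindent{\bf\underline{Case 1.}} We have $\theta\le\theta_1$.

Any $k-1$ vertices have common neighbors of weight at least $\frac1{2k}$. Replace the vertices of a $k$-clique in turn. This shows that the ordered $k$-cliques at distance at most $k$ from it have product weight at least $(2k)^{-k}$. So each tight component has diameter at most $(2k+1)(2k)^k$, and Theorem~\ref{thm:comp} finishes this case.

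\medskip\noindent{\bf\underline{Case 2.}} We have $\theta\ge\theta_2$.

Let $A=\{v:\nd(v)\le\frac1{2k}\}$, so that $w(V\setminus A)\le4k\mu$. Lemma~\ref{lem:high} applies to $A$, with the normalized restriction of $w$. Let $N$ be the set of edges lying in no $k$-clique with at least $k-1$ vertices in $A$. It suffices to show that $\Phi(w)\ge0$ for this $N$. Note that $A$ contains no edge of $N$.

Suppose that $\Phi(w)<0$. Minimize $\Phi$ over the vectors $0\le w'\le w$ that agree with $w$ on $A$. Normalize the minimizer, rename it $w$, and let $X$ be the part of its support outside $A$. Now $0<w(N)\le w(X)$ is small, so $w(N)=\sigma(t)$ for some $t$ which is large with $\theta_2$. We have $m:=m(w)<\mu(t)=O(t^{-2})$. Each $v\in X$ has non-neighbors of weight at least $\frac1{3k}$ in $A$, so $\xi:=w(X)=O(t^{-2})$. Also $\partial\Phi/\partial w_v\le0$, so \eqref{eq:partial} gives $d_N(v)\ge\frac1{4kt}$.

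Fix $v\in X$. Let $B$ be the set of $u\in A$ with $uv\in N$, and let $C$ be the set of the other neighbors of $v$ in $A$. Put $\beta=w(B)\ge\frac1{5kt}$ and $\gamma=w(C)$. No $(p+1)$-clique in $B\cup C$ meets $B$. For a set $U$, write $m_U$ for the value of $m$ on the restriction of $w$ to $U$. By the Motzkin--Straus theorem \cite{MS}, $m_U\ge w(U)^2/2p$ if $U$ contains no $(p+1)$-clique. Some $u\in B$ has $\nd(u)\le2m/\beta$, and its neighbors in $C$ contain no $(p+1)$-clique. Hence $\gamma\le2m/\beta+\sqrt{2pm}=O(1/t)$.

We claim that $m_A\ge\beta^2/2p+\xi\gamma$. This is clear if $C=\emptyset$. Otherwise choose $c\in C$ whose non-neighbors in $B$ have the least weight, say $\nu$. Apply the Motzkin--Straus theorem to $B\cup\{c\}$, giving $c$ the weight $\gamma':=\min\{\gamma,\beta/p\}$. We obtain
$$m_A\ge m_B+\gamma'\nu\ge\frac{(\beta+\gamma')^2}{2p}-\frac{\gamma'^2}2\ge\frac{\beta^2}{2p}+\frac{\beta\gamma'}{2p}.$$
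The claim follows for large $t$, since $\gamma=O(\gamma')$ and $\xi=O(\beta/t)$.

Let $b$ and $\bar\gamma$ be the weighted averages of $\beta$ and $\gamma$ over $v\in X$. By the claim and convexity,
$$m\ge m_A+\xi(1-\xi-b-\bar\gamma)\ge\frac{b^2}{2p}+\xi(1-\xi-b).$$
As $w(N)\le\xi b+\xi^2/2$, inequality \eqref{eq:T} gives $\Phi(w)\ge0$, a contradiction.

\medskip\noindent{\bf\underline{Case 3.}} We have $\theta_1<\theta<\theta_2$.

Let $q$ be a large constant and $D\ge q^k$. Here $o(1)$ refers to $q\to\infty$. Suppose that $w(N_D(Q))>\sigma$ for every $k$-clique $Q$ contained in a $(k+1)$-clique. Sample $q$ vertices independently according to $w$, and let $w'$ be their empirical distribution. Each $k$-tuple of vertices determines a partition: take their sets of non-neighbors as $A,X,Y_1,\dots,Y_p$, and put in $A$ any vertex that does not lie in exactly one of these sets. By McDiarmid's inequality and a union bound over the $q^k$ tuples of sampled vertices, we can fix a sample for which the following quantities differ by $o(1)$ between $w$ and $w'$:
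\begin{itemize}
\item the value of $m$;
\item the weight of $N_D(Q)$, for each sampled $k$-clique $Q$;
\item the error of the partition determined by each sampled $k$-tuple.
\end{itemize}

In the graph induced by the sample, the main component of $w'$ has diameter at most $q^k$. So it misses edges of weight at least $\sigma-o(1)$. With Theorem~\ref{thm:comp} this gives $J(w')=o(1)$, and so $\rho_\theta(w')=o(1)$ by Lemma~\ref{lem:stab}. Choose one typical vertex from each part. In a suitable order, these vertices determine a partition with error $o(1)$ for $w'$, and hence for $w$.

Fix this partition of $V$. Take a $(k+1)$-clique of typical vertices of $A$, let $Q$ be one of its $k$-subsets, and put $N=N_D(Q)$. Then $\Phi(w)<0$. Also $w(N)=\sigma+o(1)$, since no edge of an $A$-clique is in $N$. Minimize $\Phi$ over the vectors between $0$ and $w$ that agree with $w$ on typical vertices. Let $w''$ be the normalized minimizer and $U$ its support. We have $\sum|w''_v-w_v|=o(1)$, and $\partial\Phi/\partial w_v\le0$ at $w''$ for each non-typical $v\in U$. By \eqref{eq:partial}, these vertices satisfy \eqref{eq:good} for some $\rho=o(1)$.

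So Lemma~\ref{lem:local} applies to $U$. Put $\xi=w''(X')=x+o(1)<1/k$ and $b=\sum_iw''(Y_i')$. Then $m(w'')\ge\xi(1-\xi-b)+b^2/2p$ and $w''(N)\le\xi b+\xi^2/2$. By \eqref{eq:T} we get $\Phi(w'')\ge0$, a contradiction.
\end{proof}

\section{Rainbow closed path powers}\label{sec:rainbow}
\noindent Let $D$ be given by Theorem~\ref{thm:short}. Fix $\ell\ge k(4D+k+10)$ with $\ell\equiv1\pmod k$, and write $H=H_{k,\ell}$.

We use the degree form of the regularity lemma \cite{KS}. Let $1/n\ll\eps\ll d$. Every $n$-vertex graph $G$ has a bounded number of disjoint \emph{clusters} of a common size at most $\eps n$, which cover all but $\eps n$ vertices, with the following property. After deleting at most $(d+\eps)n$ edges at each vertex, the clusters are independent, and each pair of them is $\eps$-regular with density $0$ or more than $d$. The pairs of the second kind form the \emph{reduced graph} $R$. If $G$ has $e$ edges and minimum degree $\delta(G)$, the uniform weighting $w$ of $R$ satisfies
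\begin{equation}\label{eq:red}
m(w)\le\frac12-\frac e{n^2}+3d,\qquad\max_i\nd(i)\le1-\frac{\delta(G)}n+3d .
\end{equation}

\begin{lemma}\label{lem:embed}
Let $Q$ be a $k$-clique of $R$ contained in a $(k+1)$-clique. If every copy of $H$ in $G$ is rainbow, then at least $e-(w(N_D(Q))+3d)n^2$ colors are used.
\end{lemma}

\begin{proof}
For each edge of $R$ outside $N_D(Q)$, fix a $k$-clique $P$ containing it at distance at most $D$ from $Q$. Call an edge $uv$ of the corresponding regular pair {\bf good} if both of the following hold.
\begin{itemize}
\item Each of $u,v$ is adjacent to at least a $d/2$ fraction of every cluster of $P$ other than its own.
\item Their common neighbors form at least a $d^2/4$ fraction of each of the remaining $k-2$ clusters.
\end{itemize}
We write $P(uv):=P$. By regularity these conditions exclude $O(\eps n^2)$ edges. So it suffices to show that any two good edges lie in a common copy of $H$.

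A \emph{tight walk} is a sequence of clusters in which any $k$ consecutive terms form a $k$-clique. If two ordered $k$-cliques differ in at most one position, their concatenation is a tight walk. If $Q\cup\{q_0\}$ is a $(k+1)$-clique, then $Qq_0Q$ is a tight walk for each ordering of $Q$.

Let $uv$ and $u'v'$ be disjoint good edges. Order $P(uv)$ with the cluster of $u$ first, and start with two copies of it. Walk through adjacent cliques to $Q$, then to $P(u'v')$, which we write three times, then back to $Q$, and then to $P(uv)$. Replacing the last copy of $Q$ by $Qq_0Q$ shifts all later positions by $1$ modulo $k$. After fewer than $k$ such replacements, the cluster of $v$ in the final block has position congruent to $\ell$. Repeat this block and stop after the $\ell$-th term.

Since the clusters of $u$ and $v$ are adjacent, the walk is a homomorphism from $H$ to $R$. Map the vertices $1$ and $\ell$ to $u$ and $v$, and map the appropriate two vertices of the middle copy of $P(u'v')$ to $u'$ and $v'$. As both edges are good, every other vertex of $H$ still has at least a $d^2/4$ fraction of its cluster as possible images. The standard embedding lemma for regular pairs \cite{KS}, applied to these subsets, completes a copy of $H$.

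For two good edges $uv$ and $uv'$, start instead with two copies of $P(uv')$, walk to $Q$, and finish at $P(uv)$ as before. Map $1$ and $\ell$ to $u$ and $v$, and map the appropriate vertex of the first block to $v'$. The same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=\frac12-\frac e{n^2}$. We begin with the upper bound. If $m\le n^{-1/2}$, give all edges distinct colors. Otherwise choose $\theta$ with $\mu(\theta)=\min\{m,\frac1{2k}\}-n^{-1/2}$. The template with $|X|=\lfloor xn\rfloor$ and $|Y_i|=\lfloor yn\rfloor$ has $(\frac12-\mu)n^2-O(n)\ge e$ edges. Give distinct colors to the edges avoiding $X$. Fix an injection from $X$ to $A$, and give each edge meeting $X$ the color of its image. This uses $(\frac12-\mu-\sigma)n^2+O(n)$ colors.

No clique meets both $A$ and $X$, while every $(k-1)$-clique meets one of them. Following the consecutive $k$-cliques of a copy of $H$, we see that it avoids $A$ or avoids $X$. So it is rainbow.

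For the lower bound, let $G$ be a colored graph with $e>t_k(n)$ edges in which all copies of $H$ are rainbow. As $S$ is continuous, we may assume that $m$ converges to some $m_0\le\frac1{2k}$. If $m_0<\frac1{2k}$, then for small $d$ the uniform weighting of $R$ lies in $\Omega$ by \eqref{eq:red}. Theorem~\ref{thm:short} and Lemma~\ref{lem:embed} give at least $e-(S(m+3d)+3d)n^2$ colors, and we let $d\to0$.

Now let $m_0=\frac1{2k}$. We need $(c_k-o(1))n^2$ colors, where $c_k=\frac12-\frac1{2k}-\sigma(1)=\frac{k^2-3k+3}{2k^2}$. Fix a small $\eta>0$. While the current graph, of order $n'$, has a vertex of degree less than $(1-\frac1k-\eta)n'$, delete it, and stop after at most $\lfloor\eta n\rfloor$ deletions. Each deletion raises the excess over $t_k(n')$ by at least $\eta n'-1$. If we make $\lfloor\eta n\rfloor$ deletions, the previous case applies to the remaining graph and gives $(1-\eta)^2c_kn^2-o(n^2)$ colors. So, at a cost of $O(\eta n^2)$, we may assume that $\delta(G)\ge(1-\frac1k-\eta)n$ and $e>t_k(n)$. Take $d\ll\eta$, so that $\nd\le\frac1k+2\eta$ throughout $R$.

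\medskip\noindent{\bf\underline{Case 1.}} The graph $R$ contains a $(k+1)$-clique.

Add $\lambda=2\sqrt\eta$ to the weight of each vertex of this clique. The resulting vector $w'$ satisfies
$$\frac{|w'|^2}{2k}-m(w')\ge-\eta-2(k+1)\eta\lambda+\frac{k+1}{2k}\lambda^2>0 .$$
So Theorem~\ref{thm:short} applies to $w'/|w'|$. It gives $Q$ with $w(N_D(Q))\le\sigma(1)+O(\sqrt\eta)$, and Lemma~\ref{lem:embed} yields $(c_k-O(\sqrt\eta))n^2$ colors.

\medskip\noindent{\bf\underline{Case 2.}} The graph $R$ contains no $(k+1)$-clique.

The minimum degree of $R$ exceeds $\frac{3k-4}{3k-1}|V(R)|$, so $R$ is $k$-partite by the Andr\'asfai--Erd\H{o}s--S\'os theorem \cite{AES}. Hence a partition $V_1,\dots,V_k$ of $G$ with the most crossing edges has $O(dn^2)$ edges inside its parts. It follows that each part has size $n/k+O(\sqrt d\,n)$, and that $O(dn^2)$ crossing pairs are non-edges. All but $O(\sqrt d\,n)$ vertices lie in at most $\sqrt d\,n$ of these non-edges; call them \emph{ordinary}.

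Since $e>t_k(n)$, some part, say $V_1$, contains an edge $uv$. For $i\neq1$, each of $u,v$ has at least as many neighbors in $V_i$ as in $V_1$. By the minimum degree, it has at least $n/3k$ neighbors in $V_i$. Now call a crossing edge {\bf good} if its ends are ordinary and differ from $u$ and $v$.

Any two good edges lie in a copy of $H$ in which $1,\ell$ are mapped to $u,v$, and vertex $i$ is mapped into $V_i$, with indices modulo $k$. Indeed, place disjoint good edges at suitable positions far from each other and from both ends. For good edges $zz_1$ and $zz_2$, place $z$ at a suitable position $j$ near the middle. Suppose that $z_1\in V_{j+\alpha}$ and $z_2\in V_{j+\beta}$ with $1\le\alpha\le\beta<k$. Place $z_1$ and $z_2$ at the positions $j+\alpha-k$ and $j+\beta$, which are not adjacent in $H$. The remaining positions can be filled greedily with ordinary vertices, since each is adjacent to at most one of $1$ and $\ell$. So at least $e-O(\sqrt d\,n^2)>c_kn^2$ colors are used.

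\medskip
Letting $\eta\to0$ completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~\ref{thm:threshold}.
\end{proof}

We have not tried to find the least admissible $\ell$. We also leave open the corresponding problem for the $(k-1)$-th power of a long cycle. In that graph all neighborhoods are connected, so two incident good edges need not lie in a common copy; in Lemma~\ref{lem:embed} it is the edge $1\ell$ that takes care of such pairs.

\begin{thebibliography}{99}
\bibitem{ABH} P. Allen, J. B\"ottcher, and J. Hladk\'y, Filling the gap between Tur\'an's theorem and P\'osa's conjecture, \emph{J. London Math. Soc.} 84 (2011), 269--302.
\bibitem{AES} B. Andr\'asfai, P. Erd\H{o}s, and V. T. S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.
\bibitem{BCM} M. Buci\'c, K. Chen, and J. Ma, On a maximal anti-Ramsey conjecture of Burr, Erd\H{o}s, Graham, and S\'os, arXiv:2603.18952.
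\bibitem{BEGS} S. A. Burr, P. Erd\H{o}s, R. L. Graham, and V. T. S\'os, Maximal antiramsey graphs and the strong chromatic number, \emph{J. Graph Theory} 13 (1989), 263--282.
\bibitem{Da} C. Davis, with OpenAI Codex, The sharp density curve for seven-cycles, online research note, 2026.
\bibitem{ESS} P. Erd\H{o}s, M. Simonovits, and V. T. S\'os, Anti-Ramsey theorems, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 633--643.
\bibitem{FM} Z. F\"uredi and Z. Maleki, The minimum number of triangular edges and a symmetrization method for multiple graphs, \emph{Combin. Probab. Comput.} 26 (2017), 525--535.
\bibitem{Hng} E. K. Hng, Minimum degrees for powers of paths and cycles, \emph{SIAM J. Discrete Math.} 36 (2022).
\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol. 2, 1996, 295--352.
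\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.
\bibitem{Pl} Plasma AI, The seven-cycle case of the maximal anti-Ramsey conjecture, preprint, 2026.
\bibitem{Sh} A. Shahab, The Burr--Erd\H{o}s--Graham--S\'os conjecture for the seven-cycle, arXiv:2609.38286.
\bibitem{SZ} C. Shen and L. Zhang, The exact maximal anti-Ramsey function for odd cycles of length at least seven, arXiv:2612.32958.
\bibitem{Si} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.
\bibitem{Zy} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24 (1949), 163--188.
\end{thebibliography}

\end{document}
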